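\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\curv}{S^2_B\Lambda^2\mathbb{R}^n}
\newcommand{\ps}[2]{\left\langle #1,#2 \right\rangle}

\title{A sharp Weyl bound for Ricci flow invariant cones, and noncoercive
cones in every dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}
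\begin{document}
\maketitle

\begin{abstract}
Richard and Seshadri proved that a Ricci flow invariant curvature cone
containing a nonzero Ricci flat operator must contain every operator of
nonnegative scalar curvature. We show that it is enough for the cone to
contain one operator whose Weyl part has a sectional curvature greater than
$\frac{n-3}{2(n-1)}\scal$. This constant is optimal in every dimension
$n\geq4$.

We also construct, in every dimension $n\geq4$, an invariant cone on which the
scalar curvature controls the Weyl tensor, and which contains all conformally
flat operators of nonnegative scalar curvature. Thus nontrivial noncoercive
invariant cones exist in all these dimensions.
\end{abstract}

Hamilton's maximum principle turns the search for curvature conditions
preserved by the Ricci flow into a problem about convex cones in the space
$\curv$ of algebraic curvature operators. Two of these \emph{Ricci flow
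invariant curvature cones} are obvious: the whole space, and the half space
$\cC_{\scal}=\{\scal\geq0\}$. We call the other ones \emph{proper}.
Definitions are recalled in Section~\ref{sec:prelim}. Throughout the paper
$n\geq4$, the space of Weyl operators is denoted by $\cW$, and $R_\cW$ is the
Weyl part of $R$.

How large can a proper invariant cone be? The main theorem of Richard and
Seshadri in \cite{RS1} says that it contains no nonzero Ricci flat operator.
In dimension 4 they later showed that it lies in the cone of nonnegative
isotropic curvature \cite{RS2}; see also the survey \cite{Ri}. In higher
dimensions, their theorem leaves open how close to a Ricci flat operator a
proper cone can come. Our first result gives a sharp threshold.

\begin{thm}\label{thm:main}
Let $\cC\subset\curv$ be a Ricci flow invariant curvature cone and let
$2\leq k\leq n/2$. Suppose that, for some $R\in\cC$ and some orthonormal
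vectors $e_1,\dots,e_k$,
\[\sum_{i,j=1}^k(R_\cW)_{ijij}>\frac{(n-k)(n-k-1)}{(n-1)(n-2)}\scal(R).\]
Then $\cC=\cC_{\scal}$ or $\cC=\curv$. For each $n$ and $k$ the constant is
optimal: equality holds for $\mathbb{S}^k\times\mathbb{R}^{n-k}$, which lies
in the proper invariant cone of nonnegative operators.
\end{thm}

\begin{rem}\label{rem:sec}
For $k=2$, the theorem says that on every proper invariant cone
\begin{equation}\label{eq:sec}
\sec(R_\cW)\leq\frac{n-3}{2(n-1)}\scal(R).
\end{equation}
A nonzero Weyl operator has a plane of positive sectional curvature, so this
contains the theorem of \cite{RS1} (which is an ingredient of the proof). By
compactness, it also gives $|R_\cW|\leq c(n)\scal(R)$ with a constant
independent of the cone.
\end{rem}

By \eqref{eq:sec}, the scalar flat elements of a proper invariant cone are
conformally flat. It remains to decide whether they can be nonzero, in which
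case the cone is called \emph{noncoercive}. Equivalently: can ``Ricci flat''
be replaced by ``scalar flat'' in the theorem of \cite{RS1}? That paper gives
proper noncoercive cones for $n=4$. For $n\geq5$ it points out that no example
was known, and proves that an example cannot contain all nonnegative
operators. In unpublished work (see \cite{Be}), B\"ohm and Wilking found that
a round cone $\{|R_\cW|\leq c\scal\}$ is invariant when $n$ is sufficiently
large, and conjectured that $n\geq12$ is enough. No round cone works for
$5\leq n\leq11$ (Remark~\ref{rem:round}). Our second result, which does not
use that work, settles the existence question in all dimensions.

\begin{thm}\label{thm:exist}
Let $r=\frac38$ if $n\in\{4,5\}$ and $r=\frac5{12}$ if $n\geq6$. Let
$K\subset\cW$ be the convex hull of
\[\{W\in\cW : |W|\leq r\}\ \cup\
\{(A\wedge A)_\cW : A\in S^2_0\Rn,\ |A|=1\}.\]
Then
\[\cN=\{R : \scal(R)\geq0,\ (n-2)R_\cW\in\scal(R)\,K\}\]
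is a proper Ricci flow invariant curvature cone. It contains every conformally
flat operator of nonnegative scalar curvature.
\end{thm}

The two theorems determine exactly which scalar flat operators force the
conclusion of \cite{RS1}.

\begin{cor}\label{cor:flat}
A scalar flat curvature operator belongs to some proper Ricci flow invariant
curvature cone if and only if its Weyl part vanishes.
\end{cor}

They also show that the largest proper cone found in \cite{RS2} has no
analogue in higher dimensions.

\begin{cor}\label{cor:max}
Every proper Ricci flow invariant curvature cone is contained in a maximal
one. If $n\geq5$, there are at least two maximal ones.
\end{cor}

Finally we obtain an estimate which applies, for instance, to all conformally
flat initial metrics of positive scalar curvature.

\begin{cor}\label{cor:flow}
Let $g(t)$ be a Ricci flow on a closed $n$-manifold. If
$|R_\cW|\leq\frac{r}{n-2}\scal$ at $t=0$, then at all later times
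\[|R_\cW|\leq\frac{\scal}{\sqrt{2(n-1)(n-2)}}.\]
\end{cor}

Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:large}. Section~\ref{sec:weyl} contains three estimates
for Weyl operators, from which Theorem~\ref{thm:exist} is deduced in
Section~\ref{sec:exist}. The corollaries are proved in
Section~\ref{sec:cor}. An inequality needed only in dimensions 4 and 5 is
established in the appendix.

\section{Curvature operators, invariant cones and Hamilton's ODE}
\label{sec:prelim}

An algebraic curvature operator is a symmetric endomorphism $R$ of
$\Lambda^2\Rn$ whose components
$R_{ijkl}=\ps{R(e_i\wedge e_j)}{e_k\wedge e_l}$ satisfy the first Bianchi
identity. We use the norm $|R|^2=\tr R^2=\frac14\sum R_{ijkl}^2$. For
$n\times n$ matrices we use $|X|^2=\sum X_{ij}^2$, and $X_0$ is the traceless
part of $X$. For symmetric matrices $A,B$ we set
$(A\wedge B)(x\wedge y)=\frac12(Ax\wedge By+Bx\wedge Ay)$. The irreducible
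decomposition under $O(n)$ is
\[\curv=\mathbb{R}\Id\oplus(S^2_0\Rn\wedge\id)\oplus\cW,\]
and
\begin{equation}\label{eq:norm}
|R_\cW|^2=|R|^2-\frac{|\ric|^2}{n-2}+\frac{\scal^2}{2(n-1)(n-2)}.
\end{equation}
For $A,B\in S^2_0\Rn$ one has $\ric(A\wedge A)=-A^2$ and
\begin{equation}\label{eq:wedge}
2\ps{A\wedge A}{B\wedge B}=\ps{A}{B}^2-\tr(ABAB).
\end{equation}
If $|A|=1$, then $\tr A^4\geq1/n$, and therefore
\begin{equation}\label{eq:AA}
|(A\wedge A)_\cW|^2=\frac12+\frac1{2(n-1)(n-2)}-\frac{n\tr A^4}{2(n-2)}
\leq\frac{n-2}{2(n-1)}.
\end{equation}

A curvature operator defines a symmetric bilinear form on matrices,
\[R(X,Y)=\sum R_{ijkl}X_{ik}Y_{jl},\]
for which symmetric and skew matrices are orthogonal. If $A,B$ are symmetric
and $\Omega,\Omega'$ are skew, then
\begin{equation}\label{eq:forms}
R(A,B)=2\ps{R}{A\wedge B},\qquad
2R(\Omega,\Omega')=\sum R_{ijkl}\Omega_{ij}\Omega'_{kl},
\end{equation}
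the second formula being a consequence of the Bianchi identity. Let $T_R$ be
the endomorphism which represents this form. On skew matrices it is $R$
itself, under the usual identification with $\Lambda^2\Rn$. Its restriction to
symmetric matrices is denoted by $\mathring R$. If $W\in\cW$, then
$\mathring W\id=0$ and we regard $\mathring W$ as acting on $S^2_0\Rn$. Since
$\tr T_W=0$ and $\tr T_W^2=4|W|^2$,
\begin{equation}\label{eq:traces}
\tr W=\tr\mathring W=0,\qquad\tr\mathring W^2=3|W|^2.
\end{equation}

Hamilton's vector field is $Q(R)=R^2+R^\#$, where
$\ps{R^\#\eta}{\eta}=-\frac12\tr(\ad_\eta R\ad_\eta R)$ for
$\eta\in\Lambda^2\Rn\simeq\mathfrak{so}(n)$. In components,
\begin{equation}\label{eq:Q}
Q(R)_{ijkl}=\sum_{p,q}\Bigl(\tfrac12R_{ijpq}R_{klpq}
+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\Bigr).
\end{equation}
We write $Q(R_1,R_2)$ for the associated symmetric bilinear map. The following
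facts can be found in \cite{BW}. The form $\ps{Q(R_1,R_2)}{R_3}$ is fully
symmetric. If $W\in\cW$, then $Q(W)\in\cW$ and
$Q(a\Id+W)=(n-1)a^2\Id+Q(W)$. For every $R$,
\begin{equation}\label{eq:BW}
\scal(Q(R))=|\ric|^2,\qquad
Q(R)_\cW=Q(R_\cW)+\frac1{n-2}(\ric\wedge\ric)_\cW.
\end{equation}

\begin{dfn}
A curvature cone is a closed, convex, $O(n)$-invariant cone $\cC\subset\curv$
having $\Id$ as an interior point. It is Ricci flow invariant if
$\varphi(Q(R))\geq0$ whenever $R\in\cC$ and $\varphi$ is a linear form which
is nonnegative on $\cC$ and vanishes at $R$.
\end{dfn}

This says that $Q(R)$ lies in the tangent cone to $\cC$ at $R$, or
equivalently that the ODE $R'=Q(R)$ preserves $\cC$ in forward time. By
\cite{Ha}, the condition $R\in\cC$ is then preserved by the Ricci flow on
closed manifolds.

A curvature cone other than $\curv$ lies in $\cC_{\scal}$. Indeed, averaging
an operator of negative scalar curvature over $O(n)$ would give $-\Id\in\cC$,
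making $0$ an interior point. We shall use the main theorem of \cite{RS1} in
the following form.

\begin{thm}[Richard--Seshadri]\label{thm:RS}
If $\cC$ is a proper Ricci flow invariant curvature cone, then
$\cC\cap\cW=\{0\}$.
\end{thm}

\section{Curvature cones containing an operator with large Weyl part}
\label{sec:large}

We prove Theorem~\ref{thm:main} by reducing it to Einstein operators, for
which we use the blow-up argument of \cite[Section 4]{RS1}. Averaging over
subgroups was used for a similar purpose in dimension 4 in \cite{RS2}.

\begin{lem}\label{lem:blowup}
Let $\cC$ be a proper Ricci flow invariant curvature cone, and let
$W\in\cW\setminus\{0\}$ satisfy $Q(W)=W$. If
$\frac{\lambda}{n-1}\Id+wW\in\cC$, then $w\leq\lambda$.
\end{lem}
\begin{proof}
We have $\lambda\geq0$. If $w>\lambda$, the solution
$\frac{\lambda}{(n-1)(1-\lambda t)}\Id+\frac{w}{1-wt}W$ of $R'=Q(R)$ lies in
$\cC$ for $0\leq t<1/w$. Multiplying it by $1-wt$ and letting $t\to1/w$ gives
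$wW\in\cC$, contrary to Theorem~\ref{thm:RS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $\cC$ is proper and let $R\in\cC$. Put $q=n-k\geq k$ and
$\lambda=\scal(R)/n$. Let $P$ be the orthogonal projection onto
$E=\operatorname{span}(e_1,\dots,e_k)$, let $P^\perp=\id-P$, and set
\[V=(P\wedge P)_\cW=(P^\perp\wedge P^\perp)_\cW.\]
By \eqref{eq:forms} and \eqref{eq:norm},
\begin{equation}\label{eq:V}
\sum_{i,j=1}^k(R_\cW)_{ijij}=2\ps{R}{V},\qquad
2|V|^2=\frac{k(k-1)q(q-1)}{(n-1)(n-2)}.
\end{equation}
The operator $\frac1{k-1}P\wedge P+\frac1{q-1}P^\perp\wedge P^\perp$ of the
Einstein product $\mathbb{S}^k\times\mathbb{S}^q$ is a fixed point of $Q$.
Hence so is its Weyl part $W=(\frac1{k-1}+\frac1{q-1})V$.

An operator invariant under $O(E)\times O(E^\perp)$ is a linear combination of
$\Id$, $P\wedge\id$ and $P\wedge P$. The average of $R$ over this group thus
has the form
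\[R_P=\frac{\lambda}{n-1}\Id+b\Bigl(P-\frac kn\id\Bigr)\wedge\id
+t(P\wedge P)_\cW\in\cC,\qquad t|V|^2=\ps{R}{V}.\]
By $O(n)$-invariance, $\cC$ contains the operator $R_{P'}$ with the same
coefficients, for every orthogonal projection $P'$ of rank $k$. Let $R'$ be
the average of $R_{P'}$ over all $k$-planes in $E^\perp$. By symmetry and a
comparison of traces, the corresponding averages of $P'$ and $P'\wedge P'$ are
$\frac kqP^\perp$ and $\frac{k(k-1)}{q(q-1)}P^\perp\wedge P^\perp$. So the
traceless Ricci parts cancel in
\[\frac knR_P+\frac qnR'=\frac{\lambda}{n-1}\Id+\frac{tk(k-1)}{n}W\in\cC.\]
Lemma~\ref{lem:blowup} gives $tk(k-1)\leq\scal(R)$. By \eqref{eq:V}, this
means
\[\sum_{i,j=1}^k(R_\cW)_{ijij}\leq\frac{q(q-1)}{(n-1)(n-2)}\scal(R).\]
For $R=P\wedge P$ we have $t=1$ and $\scal(R)=k(k-1)$, so equality holds.
\end{proof}

\section{Algebraic properties of Weyl operators}
\label{sec:weyl}

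From now on $r$ is the constant of Theorem~\ref{thm:exist}, and
\[\theta=\frac{n-2}{n},\qquad\kappa=\frac{(n-1)(n-4)}{2n(n-2)}.\]
In the first lemma we sort the components of a Weyl tensor by their number of
distinct indices. This device is also used, for a different quadratic form, by
Li and Petersen \cite{LP}.

\begin{lem}\label{lem:eigen}
Let $L\in\cW$, and let $A\in S^2_0\Rn$ satisfy $|A|=1$ and
$\mathring LA=\mu A$. Then
\[Q(L)(A,A)\leq|L|^2+\kappa\mu^2\leq2\theta|L|^2.\]
\end{lem}
\begin{proof}
Choose a basis in which $A=\operatorname{diag}(a_1,\dots,a_n)$, and set
\[M_{ij}=Q(L)_{ijij}-\sum_{p,q}L_{ipiq}L_{jpjq}
=\sum_{p,q}\bigl(\tfrac12L_{ijpq}^2-L_{ipjq}L_{jpiq}\bigr).\]
Since $L$ and $Q(L)$ are Ricci flat, the symmetric matrix $M$ has zero row
sums. Therefore
\begin{equation}\label{eq:M}
Q(L)(A,A)-\mu^2=\sum_{i,j}M_{ij}a_ia_j=-\sum_{i<j}M_{ij}(a_i-a_j)^2.
\end{equation}
We group the terms on the right, and those of $|L|^2=\frac14\sum L_{ijpq}^2$,
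according to the set $\{i,j,p,q\}$.

\begin{claim}
A set of three or four indices contributes no more to the right hand side of
\eqref{eq:M} than to $|L|^2$.
\end{claim}
For $\{1,2,3\}$, put $x_1=L_{2131}$, $x_2=L_{1232}$, $x_3=L_{1323}$. The
contribution to $M_{12}$ is $x_1^2+x_2^2-x_3^2$, and similarly for the other
pairs. So the coefficient of $x_3^2$ in \eqref{eq:M} is
\[(a_1-a_2)^2-(a_1-a_3)^2-(a_2-a_3)^2\leq\tfrac12(a_1-a_2)^2\leq1,\]
while its coefficient in $|L|^2$ is $2$. The same holds for $x_1^2$ and
$x_2^2$.

For $\{1,2,3,4\}$, put $y=(L_{1234},L_{1342},L_{1423})$, so that
$y_1+y_2+y_3=0$, and let $z_i=3y_i^2-|y|^2$. The contribution to each of
$M_{12},M_{34}$ is $y_1^2+2y_2y_3=z_1$. Likewise it is $z_2$ for
$M_{13},M_{24}$ and $z_3$ for $M_{14},M_{23}$. We have $\sum z_i=0$, and
$|z_i|\leq|y|^2$ because $y_i^2\leq\frac23|y|^2$. The contribution to
\eqref{eq:M} is thus
\[2z_1(a_1a_2+a_3a_4)+2z_2(a_1a_3+a_2a_4)+2z_3(a_1a_4+a_2a_3).\]
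It is at most $\sum|z_i|=2\max|z_i|\leq2|y|^2$, and $2|y|^2$ is the
contribution to $|L|^2$. This proves the claim.

With $D=\sum_{i<j}L_{ijij}^2$, we obtain
\[Q(L)(A,A)\leq\mu^2-\sum_{i<j}L_{ijij}^2(a_i-a_j)^2+|L|^2-D.\]
Now $\mu=-\sum_{i<j}L_{ijij}(a_i-a_j)^2$ and $\sum_{i<j}(a_i-a_j)^2=n$, so the
displayed sum is at least $\mu^2/n$ by Cauchy--Schwarz. Moreover
$\mu=2\ps{L}{(A\wedge A)_\cW}$, and $(A\wedge A)_\cW$ is diagonal in the basis
$e_i\wedge e_j$. Hence \eqref{eq:AA} gives
$\mu^2\leq\frac{2(n-2)}{n-1}D$. The first inequality follows, since
$1-\frac1n-\frac{n-1}{2(n-2)}=\kappa$. The second follows from
$\kappa\mu^2\leq\frac{n-4}{n}D\leq\frac{n-4}{n}|L|^2$.
\end{proof}

Next comes a cubic estimate of the kind introduced by Huisken \cite{Hu}. Our
construction does not require the best constant.

\begin{lem}\label{lem:cubic}
Every $W\in\cW$ satisfies $\ps{Q(W)}{W}\leq\frac{\theta}{r}|W|^3$.
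\end{lem}
\begin{proof}
Let $W$ maximize $\ps{Q(W)}{W}$ on the unit sphere of $\cW$, and suppose that
the maximum $c$ exceeds $\theta/r$. Then $Q(W)=cW$. Let $\mu>0$ and $\nu>0$ be
the largest eigenvalues of $\mathring W$ and $W$.

Lemma~\ref{lem:eigen} gives $c\mu\leq1+\kappa\mu^2\leq2\theta$. Hence
$\mu\leq2r$, which is $\frac34$ for $n\leq5$. For $n\geq6$ we substitute
$\mu\leq\frac56$ and $\kappa\leq\frac{n-3}{2n}$ in $1+\kappa\mu^2$, and get
\[\mu\leq\frac{5(97n-75)}{864(n-2)}<0.74.\]

Let $\eta$ be a unit eigenvector of $W$ for $\nu$. In a suitable basis
$\eta=\sum\lambda_ie_{2i-1}\wedge e_{2i}$ with $\sum\lambda_i^2=1$. The
nonzero eigenvalues of the skew operator $\ad_\eta$ have modulus
$|\lambda_i\pm\lambda_j|$ with $i\neq j$, or $|\lambda_i|$. So its operator
norm is at most $\sqrt2$. As $\ad_\eta\eta=0$, we can replace $W$ by
$W-\nu\,\eta\otimes\eta$ in the formula for $\ps{W^\#\eta}{\eta}$. This yields
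\[c\nu=\nu^2+\ps{W^\#\eta}{\eta}\leq\nu^2+(1-\nu^2)=1,\]
so that $\nu\leq r/\theta$.

By \eqref{eq:Q},
\[c=\tr W^3+\tfrac12\tr T_W^3=\tfrac32\tr W^3+\tfrac12\tr\mathring W^3.\]
If $x_1,\dots,x_N\leq u$ satisfy $\sum x_i=0$ and $\sum x_i^2=\sigma>0$,
expanding $\sum(u-x_i)(x_i+\frac{\sigma}{Nu})^2\geq0$ gives
$\sum x_i^3\leq u\sigma-\frac{\sigma^2}{Nu}$. Applying this to $W$ and
$\mathring W$, with \eqref{eq:traces}, we find
\[c\leq f:=\frac32(\mu+\nu)-\frac{9}{(n-1)(n+2)\mu}-\frac{3}{n(n-1)\nu}.\]
The expression $f$ increases with $\mu$ and $\nu$. Our upper bounds for these
give the following table; in the last column the negative terms are dropped.
\[\begin{array}{c|ccccccc}
n&4&5&6&7&8&9&\geq10\\ \hline
\theta/r&4/3&8/5&8/5&12/7&9/5&28/15&\geq48/25\\
f\leq&1.25&1.40&1.59&1.64&1.68&1.70&1.90
\end{array}\]
In each case $c\leq f<\theta/r$, a contradiction.
\end{proof}

The last lemma controls $L$ on the commutator of two matrices on which it is
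large.

\begin{lem}\label{lem:comm}
Let $L\in\cW$ and let $A,B\in S^2_0\Rn$ be orthonormal, with
$L(A,A)=L(B,B)=1$. Write $\frac12[A,B]=\sqrt x\,J$, where $J$ is skew and
$|J|=1$. Then
\[L(J,J)+2\leq|L|\sqrt{6-\tfrac2{n-1}-8x}.\]
\end{lem}
\begin{proof}
Put $N=A\wedge A+B\wedge B$, $\Sigma=A^2+B^2$ and $\Pi=JJ^T$. Define a
curvature operator by
\[F_{ijkl}=\tfrac23(J_{ik}J_{jl}-J_{il}J_{jk}+2J_{ij}J_{kl}).\]
By \eqref{eq:forms}, $\ps{R}{F}=R(J,J)\leq|R|$ for every curvature operator
$R$, so $|F|\leq1$. Also $\ric(F)=2\Pi$, $\ric(N)=-\Sigma$, and
$\ps{L}{F+2N}=L(J,J)+2$. It is therefore enough to bound $|(F+2N)_\cW|$.

Formula \eqref{eq:wedge} gives $|N|^2=1-\frac12|\Sigma|^2+2x$. Since
$\ps{[A,J]}{B}=2\sqrt x$, we have
\[(A\wedge A)(J,J)=\ps{AJ}{JA}=|AJ|^2-\tfrac12|[A,J]|^2\leq|AJ|^2-2x.\]
Adding the same inequality for $B$ gives
$\ps{N}{F}\leq\ps{\Sigma}{\Pi}-4x$. The nonzero eigenvalues of $\Pi$ are
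positive, occur in pairs and have sum $1$, so $|\Pi|^2\leq\frac12$. Thus
\[|F+2N|^2\leq5+4\ps{\Sigma}{\Pi}-2|\Sigma|^2-8x
\leq6-8x-2|\Sigma-\Pi|^2.\]
Finally $\ric(F+2N)=-2(\Sigma-\Pi)$ and $\tr(\Sigma-\Pi)=1$. Using
\eqref{eq:norm} and $|\Sigma-\Pi|^2\geq1/n$, we conclude that
\[|(F+2N)_\cW|^2\leq6-8x-\frac{2n}{n-2}|\Sigma-\Pi|^2+\frac2{(n-1)(n-2)}
\leq6-8x-\frac2{n-1}.\qedhere\]
\end{proof}

\section{An invariant cone containing the conformally flat scalar flat operators}
\label{sec:exist}

The main step towards Theorem~\ref{thm:exist} concerns the faces of $K$
spanned by several operators $(A\wedge A)_\cW$, where the matrices $A$ need
not commute. The ball in the definition of $K$ bounds the norm of the normal
vector $L$ to such a face, and this is what allows us to control the
commutators.

\begin{prop}\label{prop:face}
Let $L\in\cW$ satisfy $\mathring L\leq1$ and $|L|\leq\frac1{2r}$. Let
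$A_1,\dots,A_p\in S^2_0\Rn$ satisfy $\mathring LA_\alpha=A_\alpha$, and set
$U=\sum(A_\alpha\wedge A_\alpha)_\cW$ and $m=\sum|A_\alpha|^2$. Then
\[2\ps{Q(U)}{L}\leq\theta m^2.\]
\end{prop}
\begin{proof}
Both $U$ and $m$ depend only on $\sum A_\alpha\otimes A_\alpha$. After
diagonalizing this tensor, we may assume that the $A_\alpha$ are nonzero and
mutually orthogonal.

\begin{claim}
If $n\geq6$ then $p\leq4$, and if $n=5$ then $p\leq3$.
\end{claim}
For $n\geq6$, \eqref{eq:traces} gives $p\leq3|L|^2\leq\frac{108}{25}<5$. For
$n=5$, the traceless operator $\mathring L$ has 14 eigenvalues. If four of
them were equal to $1$, we would have
$\tr\mathring L^2\geq4+\frac{16}{10}>\frac{16}3\geq3|L|^2$. This proves the
claim.

Write $A_\alpha A_\beta=S_{\alpha\beta}+\Omega_{\alpha\beta}$ with
$S_{\alpha\beta}$ symmetric and $\Omega_{\alpha\beta}$ skew, and let
$\Sigma=\sum A_\alpha^2$. The quadratic form $G(X)=|X_0|^2-L(X,X)$ is
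nonnegative on symmetric matrices. Summing over ordered pairs, we set
\begin{gather*}
\rho=\sum_{\alpha\neq\beta}|A_\alpha|^2|A_\beta|^2,\qquad
\omega=\sum|\Omega_{\alpha\beta}|^2,\qquad
\ell=\sum L(\Omega_{\alpha\beta},\Omega_{\alpha\beta}),\\
s=\sum|(S_{\alpha\beta})_0|^2,\qquad d=|\Sigma_0|^2,\qquad
g=\sum G(S_{\alpha\beta}),\qquad g'=G(\Sigma).
\end{gather*}
We have $|\Sigma|^2=\sum|S_{\alpha\beta}|^2+\omega$,
$\sum(\tr S_{\alpha\beta})^2=m^2-\rho$ and $\Sigma=\sum S_{\alpha\alpha}$.
Consequently
\begin{equation}\label{eq:rel}
s=d+\frac\rho n-\omega,\qquad d\leq ps,\qquad g'\leq pg.
\end{equation}

\begin{claim}
The number $\delta=\theta m^2-2\ps{Q(U)}{L}$ is given by
\begin{equation}\label{eq:delta}
\delta=\frac{n-1}{n}\rho+\frac{n-1}{n-2}d-3\omega-3\ell+g-\frac{g'}{n-2}.
\end{equation}
\end{claim}
Let $A=A_\alpha$, $B=A_\beta$ and $AB=S+\Omega$. Direct multiplication gives
\begin{align*}
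\tfrac12\sum_{u,v}(A\wedge A)_{ijuv}(B\wedge B)_{kluv}
&=(AB)_{ik}(AB)_{jl}-(AB)_{il}(AB)_{jk},\\
\sum_{u,v}(A\wedge A)_{iukv}(B\wedge B)_{julv}
&=\ps{A}{B}A_{ik}B_{jl}-A_{ik}(BAB)_{jl}\\
&\qquad-(ABA)_{ik}B_{jl}+(AB)_{ij}(AB)_{kl}.
\end{align*}
Insert these in \eqref{eq:Q} and pair with $L$. Using \eqref{eq:forms},
$\mathring LA=A$ and $\mathring LB=B$, we get
\[2\ps{Q(A\wedge A,B\wedge B)}{L}
=L(S,S)+3L(\Omega,\Omega)+\ps{A}{B}^2-2\tr(ABAB).\]
The terms $\tr(ABAB)=|S|^2-|\Omega|^2$ add up to $d+m^2/n-2\omega$. The
operator $\sum A_\alpha\wedge A_\alpha$ has Ricci tensor $-\Sigma$, so
\eqref{eq:BW} yields
\[2\ps{Q(U)}{L}=(s-g)+3\ell+(m^2-\rho)
-2\Bigl(d+\frac{m^2}{n}-2\omega\Bigr)-\frac{d-g'}{n-2}.\]
Eliminating $s$ with \eqref{eq:rel} proves the claim. It remains to show that
$\delta\geq0$.

\medskip\noindent\emph{The case $n\geq6$.}
As $p\leq4\leq n-2$, \eqref{eq:rel} gives $g\geq g'/(n-2)$ and
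$d\geq\frac43(\omega-\rho/n)$. Hence
\[\delta\geq a_n\rho-b_n\omega-3\ell,\qquad
a_n=\frac{n-1}{n}\Bigl(1-\frac4{3(n-2)}\Bigr),\quad
b_n=\frac53-\frac4{3(n-2)}.\]
Fix $\alpha\neq\beta$ and apply Lemma~\ref{lem:comm} to
$A_\alpha/|A_\alpha|$ and $A_\beta/|A_\beta|$. This pair contributes
\[|A_\alpha|^2|A_\beta|^2\bigl(a_n-x(b_n+3L(J,J))\bigr)\]
to our lower bound for $\delta$. Since $|L|\leq\frac65$ and
$\frac{18}5\sqrt y\leq y+\frac{81}{25}$ for $y\geq0$, the lemma gives
$3L(J,J)\leq\frac{81}{25}-\frac2{n-1}-8x$. Maximizing in $x$, we find
\[x(b_n+3L(J,J))\leq
c_n:=\frac1{32}\Bigl(b_n+\frac{81}{25}-\frac2{n-1}\Bigr)^2.\]
The sequences $a_n$ and $c_n$ are increasing, and
\[c_6<0.55<a_6,\quad c_9<0.625<a_7,\quad c_{10}<0.64<a_{10},\quad
\lim c_n<0.76<a_{11}.\]
Thus $c_n<a_n$ for all $n\geq6$, and $\delta\geq0$.

\medskip\noindent\emph{The case $n\in\{4,5\}$.}
Sum Proposition~\ref{prop:app} over all pairs $(A_\alpha,A_\beta)$. With
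\eqref{eq:rel}, this gives
\[0\leq\rho+(n-8)\omega-6\ell-(s-g)+(d-g')
=\frac{n-1}{n}\rho+(n-7)\omega-6\ell+g-g'.\]
Subtracting this from twice \eqref{eq:delta}, we obtain
\[2\delta\geq(n-1)\Bigl(s-\frac{n-4}{n-2}d\Bigr)+g+\frac{n-4}{n-2}g'.\]
The right hand side is clearly nonnegative for $n=4$. It is nonnegative for
$n=5$ because $d\leq ps\leq3s$.
\end{proof}

As in the four-dimensional examples of \cite{RS1}, we can now treat the
Einstein part and the traceless Ricci part of an operator separately.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The set $K$ is a compact, convex, $O(n)$-invariant neighbourhood of $0$ in
$\cW$. So $\cN$ is a curvature cone, it contains every $R$ with $R_\cW=0$ and
$\scal(R)\geq0$, and it meets $\cW$ only at $0$. Only its invariance needs
proof.

Let $\varphi$ be a linear form which is nonnegative on $\cN$ and vanishes at
$R\in\cN$. It vanishes on the subspace $S^2_0\Rn\wedge\id\subset\cN$, so
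\[\varphi=h\scal-(n-2)\ps{\,\cdot\,}{L},\qquad
L\in\cW,\quad h\geq\max_K\ps{\,\cdot\,}{L}.\]
Put $\sigma=\scal(R)$ and $A=\ric(R)_0$, and write $(n-2)R_\cW=\sigma W$ with
$W\in K$. By \eqref{eq:BW},
\[\varphi(Q(R))=\frac{\sigma^2}{n-2}\bigl(\theta h-\ps{Q(W)}{L}\bigr)
+\bigl(h|A|^2-\ps{(A\wedge A)_\cW}{L}\bigr).\]
The last bracket is nonnegative by the definition of $K$. We may therefore
assume $\sigma>0$ and $L\neq0$. Then $h>0$, and $\varphi(R)=0$ means that
$\ps{W}{L}=h$. Rescale $\varphi$ so that $h=\frac12$. The inequality
$\max_K\ps{\,\cdot\,}{L}\leq\frac12$ says precisely that $\mathring L\leq1$
and $|L|\leq\frac1{2r}$, and we must show that $2\ps{Q(W)}{L}\leq\theta$.

The point $W$ is a convex combination of generators of $K$ at which
$\ps{\,\cdot\,}{L}=\frac12$. Such a generator is either $(B\wedge B)_\cW$ with
$\mathring LB=B$, or the point $V=2r^2L$ of the ball. The latter occurs only
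if $|L|=\frac1{2r}$. Thus
\[W=U+(1-m)V,\]
with $U$ and $m\in[0,1]$ as in Proposition~\ref{prop:face}. If $m=1$, that
proposition concludes the proof. Otherwise $|L|=\frac1{2r}$, and
Lemmas~\ref{lem:eigen} and~\ref{lem:cubic} give
\begin{align*}
2\ps{Q(U,V)}{L}&=4r^2\ps{Q(L)}{U}
=2r^2\sum_\alpha Q(L)(A_\alpha,A_\alpha)\leq\theta m,\\
2\ps{Q(V)}{L}&=8r^4\ps{Q(L)}{L}\leq\theta.
\end{align*}
Together with Proposition~\ref{prop:face}, these imply
\[2\ps{Q(W)}{L}\leq\theta\bigl(m^2+2m(1-m)+(1-m)^2\bigr)=\theta.\qedhere\]
\end{proof}

\begin{rem}\label{rem:opt}
Among invariant curvature cones containing $S^2_0\Rn\wedge\id$, the cone $\cN$
has the smallest value of $\sup|R_\cW|/\scal$. Indeed, a linear form which is
nonnegative on such a cone vanishes at each $R_0\in S^2_0\Rn\wedge\id$, so the
cone contains $Q(R_0)$. By \eqref{eq:BW}, the supremum is then at least
$\frac1{n-2}\max_{|A|=1}|(A\wedge A)_\cW|$. Taking $\tr A^4=\frac14$ in
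\eqref{eq:AA} shows that this maximum exceeds $\frac12>r$, so $\cN$ attains
the bound.
\end{rem}

\begin{rem}\label{rem:round}
The Weyl operator of $\mathbb{CP}^2$ with $\ric=\id$, extended by zero to
$\Rn$, satisfies $Q(W)=W$ and $|W|^2=\frac23$. By Lemma~\ref{lem:blowup}, a
round cone $\{n|R_\cW|\leq c\scal\}$ can be invariant only if
$c^2\leq\frac23$. On the other hand, Remark~\ref{rem:opt}, applied to a matrix
with two eigenvalues of multiplicities $k=\lfloor n/2\rfloor$ and $q=n-k$,
forces
\[c^2\geq\frac{n^4(k-1)(q-1)}{2kq(n-1)(n-2)^3}.\]
These conditions are incompatible for $n\leq11$.
\end{rem}

\section{Scalar flat operators, maximal cones and Weyl pinching}
\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $\scal(R)=0$. If $R_\cW=0$, then $R\in\cN$. Otherwise $R$ violates
\eqref{eq:sec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Consider a chain of proper invariant cones. The closure of its union is a
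curvature cone. It is invariant because solutions of $R'=Q(R)$ depend
continuously on their initial value, and it is proper because it satisfies
\eqref{eq:sec}. Zorn's lemma gives the first assertion.

For the second, it suffices to check that no proper invariant cone contains
both $\cN$ and the nonnegative operators; this is \cite[Theorem 0.6]{RS1}. In
the notation of Section~\ref{sec:large} with $k=2$, such a cone would contain
the Einstein part $\frac2{n(n-1)}\Id+\frac{n-3}{n-2}W$ of $P\wedge P$.
Lemma~\ref{lem:blowup} would give $\frac{n-3}{n-2}\leq\frac2n$, which is false
for $n\geq5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
The curvature operators of $g(0)$ lie in $\cN$. By the maximum principle, so
do those of $g(t)$. By \eqref{eq:AA}, and since $r^2<\frac13$, every $W\in K$
satisfies $|W|^2\leq\frac{n-2}{2(n-1)}$. This is the stated bound.
\end{proof}

\appendix
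\section{An inequality for two top eigenvectors of a Weyl operator}

\begin{prop}\label{prop:app}
Let $L\in\cW$ satisfy $\mathring L\leq1$, and let $A,B\in S^2_0\Rn$ satisfy
$\mathring LA=A$ and $\mathring LB=B$. Write $AB=S+\Omega$ with $S$ symmetric
and $\Omega$ skew. Then
\[|A|^2|B|^2-\ps{A}{B}^2+(n-8)|\Omega|^2-6L(\Omega,\Omega)-L(S,S)
+L(A^2,B^2)\geq0.\]
\end{prop}
\begin{proof}
The bilinear form $G(X,X')=\ps{X_0}{X'_0}-L(X,X')$ is positive semidefinite on
symmetric matrices. Put $u\odot v=\frac12(uv^T+vu^T)$ and
\[Y_{ij}=Ae_i\odot Be_j-Be_i\odot Ae_j,\qquad
Z_{ij}=\Omega e_i\odot e_j-e_i\odot\Omega e_j.\]
We show that the expression in the statement equals
$\sum_{i,j}G(Y_{ij}+Z_{ij},Y_{ij}+Z_{ij})$.

Viewing $L$ as a $4$-tensor, we have
\begin{align*}
2G(u\odot v,u'\odot v')={}&\ps{u}{u'}\ps{v}{v'}+\ps{u}{v'}\ps{v}{u'}
-\tfrac2n\ps{u}{v}\ps{u'}{v'}\\
&-L(u,u',v,v')-L(u,v',v,u').
\end{align*}
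By \eqref{eq:forms}, it follows that for any matrices $C,D,C',D'$,
\[2\sum_{i,j}G(Ce_i\odot De_j,C'e_i\odot D'e_j)=\Gamma(CC'^T,DD'^T),\]
where, with subscripts denoting symmetric and skew parts,
\[\Gamma(X,X')=\tr X\tr X'+\tfrac{n-2}{n}\ps{X_s}{X'_s}
-\tfrac{n+2}{n}\ps{X_a}{X'_a}+L(X_s,X'_s)-3L(X_a,X'_a).\]
Since $\ps{A^2}{B^2}=|S|^2+|\Omega|^2$, we get
\begin{align*}
\sum G(Y_{ij},Y_{ij})&=\Gamma(A^2,B^2)-\Gamma(AB,BA)\\
&=|A|^2|B|^2-\ps{A}{B}^2-\tfrac4n|\Omega|^2\\
&\qquad+L(A^2,B^2)-L(S,S)-3L(\Omega,\Omega),\\
\sum G(Z_{ij},Z_{ij})&=\Gamma(\Omega\Omega^T,\id)-\Gamma(\Omega,\Omega^T)
=\bigl(n-\tfrac4n\bigr)|\Omega|^2-3L(\Omega,\Omega).
\end{align*}
The eigenvector equations give $\Gamma(X,A)=\frac{2(n-1)}{n}\ps{X}{A}$, and
likewise for $B$. As
$\ps{B\Omega^T}{A}=-\ps{A\Omega^T}{B}=|\Omega|^2$, we have
\[2\sum G(Y_{ij},Z_{ij})=2\Gamma(A\Omega^T,B)-2\Gamma(B\Omega^T,A)
=-\tfrac{8(n-1)}{n}|\Omega|^2.\]
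Adding the three identities completes the proof.
\end{proof}

\end{document}
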